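# The Topology of Plug-in Density Level Sets: Sharp Bandwidth Thresholds and Poisson Limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine for which bandwidths a superlevel set of a kernel density estimator has the same topology as its population counterpart. In every dimension $d\ge2$, topological consistency at a regular level holds if and only if an explicit integral over the true contour tends to zero. The transition occurs at $nh^{d+2}\sim\gamma_c\log n$, with an explicit constant $\gamma_c$. In the critical window, the errors in the Betti numbers converge to independent Poisson variables. We also find the larger threshold for recovering a whole range of levels. The proofs show that each spurious feature is marked by exactly one point of the estimated contour at which the estimated and true gradients point in opposite directions.

## 1 Introduction

Let $X_1,\dots,X_n$ be an iid sample from a density $f$ on $\mathbb R^d$, $d\ge 2$, and fix $c>0$. Write

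$$\mathcal L=\{f\ge c\},\qquad \mathcal M=\{f=c\},\qquad \widehat{\mathcal L}=\{\hat f\ge c\},\qquad \widehat{\mathcal M}=\{\hat f=c\},$$

where

$$\hat f(x)=\frac1{nh^d}\sum_{i=1}^nK\Big(\frac{x-X_i}h\Big)$$

is the kernel estimator with bandwidth $h=h_n$. Let $b_k$ denote the $k$-th Betti number over a fixed field. We study the errors

$$\Delta_k=b_k(\widehat{\mathcal L})-b_k(\mathcal L),\qquad k=0,\dots,d-1 .$$

Thus $\Delta_0$ is the error in the number of clusters in the sense of Hartigan (1975), and $\Delta_{d-1}$ is the error in the number of enclosed voids.

Level set estimation under metric losses is well understood; see Polonik (1995), Tsybakov (1997), Cadre (2006), Rigollet and Vert (2009) and Mason and Polonik (2009). Topological features are the target in clustering (Cuevas et al. 2000, Biau et al. 2007) and in topological data analysis (Fasy et al. 2014). A small metric error does not control them, since an arbitrarily small extra component changes $b_0$.

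Two approaches to this difficulty are available. One uses stability of smooth contours (Walther 1997; Chen et al. 2017, Lemma 1). It gives the correct topology when $\nabla\hat f$ is uniformly consistent, which holds if $nh^{d+2}/\log n\to\infty$. The other, due to Bobrowski et al. (2017), gives up the plug-in estimator and uses the image of the homology of one estimated level set in that of another. It works for much smaller bandwidths. Neither approach says when the plug-in estimator itself fails, or how. We know of no necessary condition for its topological consistency, and of no limit law for $\Delta_k$.

The unresolved range contains standard bandwidths. The order $(\log n/n)^{1/(d+2)}$ is optimal in supremum norm for Lipschitz densities. The order $n^{-1/(d+2)}$ balances the terms $(nh^d)^{-1}$ and $nh^{d+4}$ in the coverage error of undersmoothed confidence intervals (see Hall 1992 for $d=1$).

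In this paper we

- (i) give a necessary and sufficient condition for topological consistency of $\widehat{\mathcal L}$;
- (ii) derive the joint limit law of $(\Delta_0,\dots,\Delta_{d-1})$ in the critical window, with explicit constants;
- (iii) show that below the threshold every Betti number diverges;
- (iv) find the threshold for correct recovery at all levels in an interval.

Several of our tools have a history. Bounding Betti numbers of a random hypersurface by the critical points of a fixed function restricted to it is the method of Gayet and Welschinger (2016), and of the flip points of Kurlberg and Wigman (2018). In those settings it gives upper bounds. We show that here it becomes exact, once only tangencies of one orientation are counted. Gayet (2022) found a different regime in which Morse counts are asymptotically exact, namely high excursions of centered Gaussian fields. For very small bandwidths we use the barrier argument of Nazarov and Sodin (2009). Related limit theorems concern modes of kernel estimators (Mammen et al. 1992) and homology of random Čech complexes (Bobrowski 2022).

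Section 2 states the results, and Section 3 describes the geometry behind them. Section 4 concludes. The proofs are in Section 5, and the Appendix states the probabilistic results that we quote.

## 2 Limit theory for the Betti numbers

### 2.1 A single level

**Assumptions.**

**(F)** The density $f$ is uniformly continuous and $\mathcal M\neq\emptyset$. For some $\delta_0\in(0,c)$, $f$ is $C^4$ with nonvanishing gradient on a neighborhood of the band $W=\{|f-c|\le\delta_0\}$.

**(K)** The kernel $K$ is radial, is $C^5$, integrates to one, and vanishes outside the unit ball.

**(H)** $h\to0$ and $nh^d/\log n\to\infty$.

**Remark 2.1.** a) A uniformly continuous density vanishes at infinity, so $W$ is compact.

b) Assumption (H) is the usual condition for uniform consistency of $\hat f$. We do not assume that $\nabla\hat f$ is consistent.

Let $\phi$ and $\Phi$ be the standard normal density and distribution function, and put

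$$v=v_n=\frac{\sqrt{nh^{d+2}/c}}{\|\partial_1K\|_2},\qquad 
\Psi(u)=\frac1u\int_0^\infty\beta\,\phi(u+\beta)\,d\beta=\frac{\phi(u)}u-\{1-\Phi(u)\}.$$

The function $\Psi$ is decreasing, and $\Psi(u)\sim\phi(u)/u^3$ as $u\to\infty$. The number $v|\nabla f(x)|$ is the signal-to-noise ratio of the estimated normal derivative at $x\in\mathcal M$. Our criterion is

$$\mu_n=h^{1-d}\int_{\mathcal M}\Psi\big(v|\nabla f(x)|\big)\,d\mathcal H^{d-1}(x),$$

where $\mathcal H^{d-1}$ is surface measure.

Let $A$ be a centered Gaussian symmetric $(d-1)\times(d-1)$ matrix with $\mathbb EA_{ij}A_{kl}=\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}$. With $\lambda=\|\partial_1\partial_2K\|_2^2/\|\partial_1K\|_2^2$, define the positive constants

$$\kappa_k=\Big(\frac\lambda{2\pi}\Big)^{(d-1)/2}\,\mathbb E\big[\,|\det A|\,;\ A\text{ has exactly $k$ positive eigenvalues}\big].$$

For example, $\kappa_0=\kappa_1=\sqrt{3\lambda}/(2\pi)$ when $d=2$. We call two sets *isotopic* if an isotopy of $\mathbb R^d$ carries one onto the other.

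**Theorem 2.1.** *Assume (F), (K) and (H).*

*(a) If $\mu_n\to\mu\in[0,\infty)$, then $(\Delta_0,\dots,\Delta_{d-1})$ converges in distribution to a vector of independent Poisson variables with means $\kappa_0\mu,\dots,\kappa_{d-1}\mu$. Moreover,*

$$\mathbb P\big(\widehat{\mathcal L}\text{ is isotopic to }\mathcal L\big)\to\exp\{-(\kappa_0+\dots+\kappa_{d-1})\mu\}.$$

*(b) If $\mu_n\to\infty$ and $v\to\infty$, then $\mathbb P\{\Delta_k\ge(\kappa_k-\epsilon)\mu_n\}\to1$ for every $k$ and every $\epsilon>0$.*

*(c) If $v$ is bounded, there is $\epsilon>0$ such that $\mathbb P\{\Delta_k\ge\epsilon h^{1-d}\}\to1$ for every $k$.*

*Consequently, for each $k\in\{0,\dots,d-1\}$,*

$$\mathbb P(\Delta_k=0)\to1\iff\mathbb P\big(\widehat{\mathcal L}\text{ is isotopic to }\mathcal L\big)\to1\iff\mu_n\to0 .$$

To express the criterion in terms of the bandwidth, let

$$u_*=v\min_{\mathcal M}|\nabla f|,\qquad \ell_n=\log(1/h),\qquad
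\gamma_c=\frac{2(d-1)}{d+2}\,\frac{c\,\|\partial_1K\|_2^2}{\min_{\mathcal M}|\nabla f|^2}.$$

**Corollary 2.1.** *Assume (F), (K) and (H).*

*(a) Let $nh^{d+2}/\log n\to\gamma\in[0,\infty]$. If $\gamma>\gamma_c$, then $\widehat{\mathcal L}$ is isotopic to $\mathcal L$ with probability tending to one. If $\gamma<\gamma_c$, then every $\Delta_k$ tends to infinity in probability.*

*(b) Suppose that $|\nabla f|$ is constant on $\mathcal M$ and $u_*^2=2(d-1)\ell_n-3\log \ell_n+z+o(1)$. Then Theorem 2.1(a) holds with*

$$\mu=(2\pi)^{-1/2}(2d-2)^{-3/2}\,\mathcal H^{d-1}(\mathcal M)\,e^{-z/2}.$$

*(c) Suppose that $\log|\nabla f|$, restricted to $\mathcal M$, has finitely many global minimizers, with nonsingular Hessians $S_1,\dots,S_m$. If $u_*^2=2(d-1)\ell_n-(d+2)\log \ell_n+z+o(1)$, then Theorem 2.1(a) holds with*

$$\mu=(2\pi)^{(d-2)/2}(2d-2)^{-(d+2)/2}\,e^{-z/2}\sum_{i=1}^m(\det S_i)^{-1/2}.$$

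**Remark 2.2.** a) All Betti numbers have the same threshold, up to a bounded shift of $z$. In particular, the number of clusters is estimated consistently exactly when the whole isotopy type is.

b) For $h\asymp n^{-1/(d+2)}$, the set $\widehat{\mathcal L}$ has at least a constant times $n^{(d-1)/(d+2)}$ spurious components.

### 2.2 A range of levels

Cluster trees and persistence diagrams use many levels at once. This requires a larger bandwidth.

**Theorem 2.2.** *Let $0<c_1<c_2$. Assume (K), and that (F) holds at every level in $[c_1,c_2]$. Let $nh^{d+2}/\log n\to\gamma\in(0,\infty)$, and put*

$$\gamma^*=\frac{2d}{d+2}\,\|\partial_1K\|_2^2\max_{c_1\le f(x)\le c_2}\frac{f(x)}{|\nabla f(x)|^2}.$$

*The following statements hold with probability tending to one.*

*(a) If $\gamma>\gamma^*$, then $\{\hat f\ge c\}$ is isotopic to $\{f\ge c\}$ for all $c\in[c_1,c_2]$.*

*(b) If $\gamma<\gamma^*$, then for every $k\le d-1$ there is $c\in[c_1,c_2]$ with $b_k(\{\hat f\ge c\})>b_k(\{f\ge c\})$.*

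Note that $\gamma^*=\frac d{d-1}\max_{c\in[c_1,c_2]}\gamma_c$. For $\gamma$ between $\max_c\gamma_c$ and $\gamma^*$, each prescribed level is therefore recovered correctly, while some random level is not.

## 3 The geometry of spurious features

### 3.1 Integral curves and reversal points

Along an integral curve of $\nabla f/|\nabla f|^2$, the function $f$ increases at unit speed. The flow therefore identifies $W$ with $[-\delta_0,\delta_0]\times\mathcal M$, with first coordinate $s=f-c$. This flow is classical (Milnor 1963, Theorem 3.1). Qiao and Polonik (2019) use curves of this type to match the true and estimated contours when the gradient is consistently estimated. In our range a curve may cross $\widehat{\mathcal M}$ several times, and we need to know when this affects the topology.

Consider a general product $[s_0,s_1]\times D$, where $D$ is a compact manifold, possibly with boundary. For a function $F$ on it, write $d_DF$ for the differential along $D$. A *reversal point* of $F$ is a point where

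$$F=0,\qquad d_DF=0,\qquad\partial_sF\le0 .$$

It is *nondegenerate of type $k$* if $\partial_sF<0$ and the Hessian of $F(s,\cdot)$ is nonsingular with exactly $k$ positive eigenvalues.

For $F=\hat f-c$ on $W$, the reversal points are the points of $\widehat{\mathcal M}$ at which $\nabla\hat f$ is a nonpositive multiple of $\nabla f$.

**Lemma 3.1.** *Let $F\in C^3$ be negative on $\{s_0\}\times D$ and positive on $\{s_1\}\times D$, with $\partial_sF>0$ on $[s_0,s_1]\times\partial D$. Suppose that all reversal points are nondegenerate. Then, up to homotopy, $\{F\ge0\}$ is obtained from $\{s_1\}\times D$ by attaching one $k$-cell for each reversal point of type $k$.*

This is a form of Morse theory for manifolds with boundary (Braess 1974). We include a short proof.

### 3.2 Defects

Cells can cancel each other in homology, so Lemma 3.1 gives only an upper bound on $\Delta_k$. The matching lower bound is local.

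Take orthonormal coordinates $t=(t_1,t')$ centered at some point, and let $B=\{|t_1|\le r,\ |t'|\le r\}$. We call the cylinder $B$ a *$k$-defect* of $F$ if the following hold.

**(D1)** Within $B$, we have $F>0$ where $t_1\ge r/2$, $F<0$ where $t_1\le-r/2$, and $\partial_1F>0$ where $|t'|\ge r/2$.

**(D2)** With $s=t_1$, the function $F$ has exactly one reversal point in $B$, and it is nondegenerate of type $k$.

Together these conditions are open in $C^2(B)$.

**Lemma 3.2.** *Suppose that $\|\hat f-f\|_\infty<\delta_0$, and let $F=\hat f-c$.*

*(a) If $F$ has no reversal point in $W$, then $\widehat{\mathcal L}$ is isotopic to $\mathcal L$.*

*(b) If all reversal points in $W$ are nondegenerate and $N_k$ of them have type $k$, then $\Delta_k\le N_k$.*

*(c) If the interior of $W$ contains $m$ disjoint $k$-defects of $F$, then $\Delta_k\ge m$.*

We will show that a typical reversal point is the center of a defect. The heuristic reason is that a reversal needs a large fluctuation of the normal derivative. Given such a fluctuation, $\hat f-c$ is locally close to a rescaled cubic of the form

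$$-\beta t_1+\tfrac12\langle Ht,t\rangle+t_1|t|^2,\qquad\beta>0 .$$

This cubic has no second reversal point, so nothing nearby can cancel the first.

## 4 Conclusion

The plug-in estimator has the correct topology exactly when $\mu_n\to0$. At the threshold, its errors are isolated and asymptotically Poisson, and each adds one homology class.

Some questions remain. When $\mu_n\to\infty$ we prove only lower bounds on $\Delta_k$. We expect that $\Delta_k/\mu_n\to\kappa_k$ in case (b) of Theorem 2.1, but we have not proved this. We also do not treat critical levels, data-driven bandwidths or nonsmooth kernels.

## 5 Proofs

Throughout, $C$ denotes a positive constant that may change from line to line and does not depend on $n$ or on the location. Norms of derivatives are operator norms.

### 5.1 Proofs for Section 3

**Proof of Lemma 3.1.** Let $m>0$ be smaller than the minimum of $F$ on the top face $\{s_1\}\times D$. Choose a smooth nondecreasing $\theta$ with $\theta(y)=y$ near $0$ and $\theta$ constant on $[m,\infty)$. On $\{F>0\}$, set

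$$\Theta=s+\epsilon\log\theta(F).$$

The superlevel sets of $\Theta$ are compact, and its maximum is attained exactly on the top face. Near the top face and near the side $[s_0,s_1]\times\partial D$ we have $\partial_s\Theta>0$. So $\Theta$ has a gradient-like vector field that is tangent to the side.

At a critical point of $\Theta$ we have $\theta(F)=-\epsilon\,\theta'(F)\,\partial_sF$. For small $\epsilon$, the critical points are therefore the solutions of

$$F+\epsilon\,\partial_sF=0,\qquad d_DF=0,\qquad\partial_sF<0 .$$

As $\epsilon\to0$ they accumulate only at reversal points. By the implicit function theorem there is exactly one near each reversal point. The Hessian of $\Theta$ there is

$$\frac\epsilon F\Big\{\nabla^2F-\frac{(\partial_sF)^2}F\,ds\otimes ds\Big\}.$$

Since $F=O(\epsilon)$, it is nonsingular with $k$ positive eigenvalues, where $k$ is the type.

Morse theory applied to $-\Theta$ (Milnor 1963, §3) gives the assertion for $\{F>0\}$. Finally, $0$ is a regular value of $F$ and of its restriction to the side. Hence the inclusion of $\{F>0\}$ in $\{F\ge0\}$ is a homotopy equivalence. ∎

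**Proof of Lemma 3.2.** Let $\mathcal L_\pm=\{f\ge c\pm\delta_0\}$. By the flow, the inclusions $\mathcal L_+\subset\mathcal L\subset\mathcal L_-$ are homotopy equivalences. Also $\mathcal L_+\subset\widehat{\mathcal L}\subset\mathcal L_-$, and $F$ has the signs required in Lemma 3.1 on the two faces of $W$.

(a) At each point of $\{F=0\}$, either $\partial_sF>0$ or $d_DF\ne0$. In both cases there is a vector $V$ with $Vs=1$ and $VF>0$. These conditions are convex. A partition of unity therefore gives a vector field on $W$ with $Vs=1$ everywhere and $VF>0$ on $\{F=0\}$. Each of its flow lines crosses $\mathcal M$ and $\widehat{\mathcal M}$ exactly once, transversally. Sliding points along the flow lines gives the isotopy.

(b) By Lemma 3.1 and excision, $H_k(\widehat{\mathcal L},\mathcal L_+)$ has dimension at most $N_k$. Now use the exact sequence of the pair.

(c) Let $B_1,\dots,B_m$ be the defects, and let $B_j'$ be the concentric closed cylinders of half the size. Put $O=\widehat{\mathcal L}\setminus\bigcup_jB_j'$ and $O_j=\widehat{\mathcal L}\cap B_j$.

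By Lemma 3.1, $O_j$ is homotopy equivalent to a disc with one $k$-cell attached, so its reduced $k$-th Betti number is one. By (D1), increasing $t_1$ deforms $O\cap O_j$ onto the top face of $B_j$, so this intersection is contractible. The relative interiors of $O$ and $\bigcup_jO_j$ cover $\widehat{\mathcal L}$. The Mayer–Vietoris sequence thus gives $b_k(\widehat{\mathcal L})\ge b_k(O)+m$.

Since $\mathcal L_+\subset O\subset\mathcal L_-$, the homology of $\mathcal L_+$ injects into that of $O$. Hence $b_k(O)\ge b_k(\mathcal L)$. ∎

### 5.2 Rescaling and Gaussian approximation

We now measure space in units of $h$. Define

$$Y(x)=\frac vh\{\hat f(hx)-c\},\qquad G(x)=\frac vh\{f(hx)-c\},\qquad Z=Y-\mathbb EY,$$

and let $u=|\nabla G|$ and $\nu=\nabla G/u$. Reversal points of $Y$ are the points where $Y=0$ and $\nabla Y=-\beta\nu$ with $\beta\ge0$. Note that $\mu_n=\int_{\{G=0\}}\Psi(u)\,d\mathcal H^{d-1}$.

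On $h^{-1}W$ we have $u\asymp v$, $\|\nabla^2G\|\le Cvh$ and $\|\nabla\nu\|\le Ch$. If $T_x$ is the affine function tangent to $G$ at $x$, then for fixed $R$,

$$\|\mathbb EY-T_x\|_{C^4(B(x,R))}\le Cvh. \tag{5.1}$$

We also use the *Poisson scheme*. In it the sample is replaced by a Poisson process with intensity $nf$, while the normalization of $\hat f$ is kept. By (A3), the two schemes differ by $o(1)$ in total variation on any region whose $f$-probability tends to zero.

Let $\zeta$ be the convolution of white noise with $K/\|\partial_1K\|_2$. This is an isotropic Gaussian field with $C^4$ paths, and its spectral density is positive almost everywhere. We have

$$\operatorname{Cov}(\nabla\zeta)=I,\qquad \mathbb E\,\zeta_{ij}\zeta_{kl}=-\mathbb E\,\zeta_{ijk}\zeta_l=\lambda(\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}).$$

At a given point, derivatives of odd order are independent of derivatives of even order. In addition, the cubic form

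$$t\mapsto\nabla^3\zeta[t,t,t]+3\lambda\langle\nabla\zeta,t\rangle|t|^2 \tag{5.2}$$

is independent of $\nabla\zeta$.

**Lemma 5.1.** *Fix $R$. Under either scheme, for all $x$ and $C\le s\le\sqrt{nh^d}$,*

$$\mathbb P\big(\|Z\|_{C^4(B(x,R))}>s\big)\le e^{-s^2/C}.$$

*The same bound holds for $\zeta$, for all $s\ge C$.*

**Proof.** Each derivative of $Z$ of order at most five is a centered sum with bounded variance and jumps at most $C/\sqrt{nh^d}$. By Bernstein's inequality, its $L^p$ norm is at most $C(\sqrt p+p/\sqrt{nh^d})$. For $p\ge d+1$, the embedding $W^{5,d+1}\subset C^4$ and Hölder's inequality give the same bound for the $L^p$ norm of $\|Z\|_{C^4(B(x,R))}$. Apply Markov's inequality with $p=s^2/C$. The Gaussian case is identical. ∎

From here to the end of Section 5.4, we use the Poisson scheme and assume

$$v\to\infty,\qquad v^2=O(\log(1/h)). \tag{5.3}$$

Thus $h$ is smaller than every power of $1/v$. Put

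$$\omega=v^{1/10},\qquad r=\omega^2/v,\qquad\delta=v^{-2d-8},\qquad\eta=\delta^{10}.$$

Let $\mathcal Q$ be the family of half-open unit lattice cubes that meet $U=\{|G|\le v^2\}$. For $Q\in\mathcal Q$ and $j=1,2,3$, let $Q_j$ be the closed neighborhood of $Q$ of radius $3+\sqrt d+j$. Write $u_Q,\nu_Q,T_Q$ for the values of $u,\nu,T_x$ at the center of $Q$, and put $\tilde Y=T_Q+\zeta$.

**Lemma 5.2.** *For each $Q\in\mathcal Q$, the fields $Y$ and $\zeta$ can be coupled so that, outside an event of probability at most $e^{-v^2\omega^2/C}$,*

$$\|Z\|_{C^4(Q_3)}\le v\omega,\qquad\|\zeta\|_{C^4(Q_3)}\le v\omega,\qquad\|Y-\tilde Y\|_{C^3(Q_3)}\le\eta. \tag{5.4}$$

**Proof.** Lemma 5.1 gives the first two bounds. For the third, collect the partial derivatives of $Z$ of order at most three at the points of an $\eta^2$-net of $Q_3$. This is a centered compound Poisson vector of dimension $m\le v^C$, with jumps at most $C\sqrt m\,h/v$. By (A1), it can be coupled within $h^{1/2}$ of a Gaussian vector with the same covariance, except with probability $e^{-h^{-1/4}}$.

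Near $Q_3$ we have $f(hx)=c+O(vh)$. So this covariance matrix differs by $O(mvh)$ in norm from that of the corresponding vector for $\zeta$. The square roots of the two matrices then differ by $O((mvh)^{1/2})$. Hence the two Gaussian vectors can be coupled within $h^{1/4}$, except with probability $e^{-h^{-1/4}}$.

Extend the coupling to the fields by conditioning. The $C^4$ bounds control the error between net points, and (5.1) controls the means. Both errors are $o(\eta)$. ∎

### 5.3 Regular reversal points

Let $F$ be $Y$ or $\tilde Y$. For $\tilde Y$, reversal points refer to the constant direction $\nu_Q$, and $u$ means $u_Q$.

At a reversal point $p$, take coordinates $t$ centered at $p$ with first axis $\nu(p)$. Write $\nabla F(p)=-\beta e_1$, and let $H$ be the Hessian of $F$ at $p$ in the variables $t'$. For $\theta\in\{1,2\}$, consider the following conditions.

- **(R1)** $(\theta v\omega)^{-1}\le\beta\le\theta\omega/v$.
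- **(R2)** $\|H^{-1}\|\le\theta\omega$ and $\|\nabla^2F(p)\|\le\theta\omega$.
- **(R3)** $\big|\nabla^3F(p)[t,t,t]-3\lambda u\,t_1|t|^2\big|\le\theta\omega|t|^3$ for all $t$.
- **(R4)** $\|\nabla^4F\|\le\theta v\omega$ on $B(p,1)$.

We call $p$ *regular of type $k$* if (R1)–(R4) hold with $\theta=2$ and $H$ has $k$ positive eigenvalues.

**Lemma 5.3.** *For large $n$, a regular reversal point $p$ of type $k$ has the following properties.*

*(a) There is no other reversal point within distance $3r$ of $p$.*

*(b) The cylinder $\{|t_1|\le r,\ |t'|\le r\}$ is a $k$-defect.*

*(c) The point $p$ is nondegenerate of type $k$ in the sense of Section 3.1.*

**Proof.** By (R3), (R4) and polarization, on $\{|t|\le3r\}$ the tensor $\nabla^3F$ differs by $O(\omega^3)$ from the third derivative of $\frac12\lambda u\,t_1|t|^2$.

Suppose that $0<|t|\le3r$, that $F(t)=0$, and that $\nabla F(t)=-\beta'\nu'$ with $\beta'\ge0$ and $|\nu'-e_1|\le Ch|t|$. This covers reversal points for the field $\nu$ and for the constant field $e_1$. Taylor's formula gives $\beta'\le1$. Since $F(0)=F(t)=0$, two integrations by parts give

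$$\langle\nabla F(0)+\nabla F(t),t\rangle=\int_0^1\tau(1-\tau)\,\nabla^3F(\tau t)[t,t,t]\,d\tau. \tag{5.5}$$

The right side is $\frac12\lambda u\,t_1|t|^2+O(\omega^3|t|^3)$. Therefore

$$|t_1|\,\big(\beta+\beta'+\tfrac12\lambda u|t|^2\big)\le C\omega^3|t|^3+C\beta'h|t|^2 .$$

All three terms in the parentheses are nonnegative, so $|t_1|\le C\omega^3|t|/v$.

Let $\nabla'$ denote the gradient in $t'$. We have $\nabla'F(t)=O(h|t|)$, while Taylor's formula gives

$$\nabla'F(t)=Ht'+O(\omega|t_1|)+\lambda u\,t_1t'+O(\omega^3|t|^2).$$

Hence $|Ht'|\le C\omega^5|t|/v$. But (R2) gives $|Ht'|\ge|t|/(4\omega)$. As $\omega^6/v\to0$, this is a contradiction. This proves (a) and (D2).

On the cylinder, Taylor's formula and (R1)–(R4) give

$$F(t)=\tfrac12\lambda u\,t_1|t|^2+O(\omega^5/v^2),\qquad\partial_1F(t)=\tfrac12\lambda u\,(3t_1^2+|t'|^2)+O(\omega^3/v).$$

In the regions appearing in (D1), the main terms have orders $\omega^6/v^2$ and $\omega^4/v$ respectively. So (D1) holds.

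Finally, the Hessian of $Y$ along the level surface of $G$ through $p$ is $H+O(\beta h)$. Together with (R2), this proves (c). ∎

### 5.4 Counting reversal points

Let $I_{Q,k}$ be the indicator that $Q$ contains a regular reversal point of $Y$ of type $k$. Let $E_Q$ be the event that $Q_1$ contains an irregular reversal point of $Y$, or more than one reversal point of $Y$.

**Proposition 5.1.** *Under (5.3),*

$$\sum_{Q\in\mathcal Q}\mathbb EI_{Q,k}=(\kappa_k+o(1))\mu_n,\qquad\sum_{Q\in\mathcal Q}\mathbb P(E_Q)=o(\mu_n),\qquad\max_{Q,k}\mathbb EI_{Q,k}\to0 .$$

**Proof.** Fix $Q$ and take $\nu_Q$ as the first axis. In Steps 1–4, write $u=u_Q$ and

$$\Xi=(\tilde Y,\nabla'\tilde Y),\qquad\beta=-\partial_1\tilde Y,\qquad H=\nabla'^2\zeta .$$

Let $\sigma^2$ and $p_0$ be the variance and the density of $\zeta(0)$. Define

$$q_k(g)=\frac{p_0(g)}{(2\pi)^{(d-1)/2}}\;\mathbb E\big[\,|\det H|\,;\ H\text{ has $k$ positive eigenvalues}\ \big|\ \zeta=-g\big].$$

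The function $q_k$ is Lipschitz and is at most $Cp_0(g)(1+|g|)^{d-1}$. Since $H$ has the law of $\sqrt\lambda A$, we have $\int q_k=\kappa_k$.

Put $q^*(g)=e^{-g^2/(4\sigma^2)}$. We call a quantity *negligible* if, uniformly in $Q$, it is at most

$$o(1)\,u\Psi(u)\int_{Q_2}q^*(T_Q(x))\,dx+Cv^{-6}\phi(u). \tag{5.6}$$

The exceptional probability in Lemma 5.2 is negligible. So is its square root multiplied by any power of $v$.

*Step 1: the Gaussian intensity.* At a zero of $\Xi$ we have $|\det D\Xi|=|\beta|\,|\det H|$. Also $\beta=-u-\partial_1\zeta$ is independent of $(\zeta,\nabla'\zeta,H)$. By the Kac–Rice formula (A4), the reversal points of $\tilde Y$ of type $k$ have intensity

$$u\Psi(u)\,q_k(T_Q(x))\le C\phi(u). \tag{5.7}$$

Call such a point *typical* if it satisfies (R1)–(R3) with $\theta=1$, and *atypical* otherwise. Under the Kac–Rice weighting, the following hold.

- The variable $\beta$ has density proportional to $\beta\phi(u+\beta)$. So $u\beta$ converges to a Gamma law.
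- The form in (R3) is the form (5.2) plus $3\lambda\beta t_1|t|^2$. So it is bounded in probability.
- The Hessian $\nabla^2\zeta$ has a continuous law that depends only on $T_Q(x)$. So $\|\nabla^2\zeta\|$ and $\|H^{-1}\|$ are bounded in probability, uniformly over bounded values of $T_Q(x)$.

Since $q_k(g)/q^*(g)\to0$ as $|g|\to\infty$, the expected number of atypical points in $Q_2$ is negligible. By (5.7), so is the expected number of reversal points within distance $\delta$ of $\partial Q$.

*Step 2: nearly degenerate points.* Let $s_{\min}(H)$ be the smallest singular value of $H$. Let $\mathcal D$ be the event that some $x\in Q_2$ satisfies

$$|\Xi(x)|\le\delta,\qquad\beta(x)\ge-\delta,\qquad\min\{\beta(x),s_{\min}(H(x))\}\le\delta .$$

On (5.4), the event $\mathcal D$ implies the same inequalities at a point of a $\delta$-net, with $\delta'=Cv^2\delta$ in place of $\delta$. At a fixed point,

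$$\mathbb P(|\Xi|\le\delta')\le C\delta'^d,\qquad\mathbb P(|\beta|\le\delta')\le C\delta'\phi(u),\qquad\mathbb P(\beta\ge-\delta')\le C\phi(u).$$

Moreover, $\mathbb P(s_{\min}(H)\le\delta'\mid\zeta(x))\le C\delta'$. Indeed, given $\zeta(x)$ and the traceless part of $H$, the trace of $H$ is Gaussian with a fixed positive variance.

By independence and a union bound, the probability that $\mathcal D$ and (5.4) both occur is at most

$$C\delta^{-d}\delta'^{\,d+1}\phi(u)=Cv^{-6}\phi(u).$$

*Step 3: pairs.* Let $\mathcal S$ be the event that $\|\zeta\|_{C^4(Q_3)}\le v\omega$ and that $Q_2$ contains two reversal points of $\tilde Y$ at distance at least $3r$. At both points $\partial_1\zeta\le-u$. So a $v^{-4}$-net contains points $x,y$ with $|x-y|\ge r$ and

$$\partial_1\zeta(x)+\partial_1\zeta(y)\le-2u+v^{-2}.$$

Since $\partial_1\zeta$ has a spectral density, the left side has variance at most $4-r^2/C$. As $u^2r^2\asymp\omega^4$,

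$$\mathbb P(\mathcal S)\le v^C\phi(u)\,e^{-\omega^4/C}. \tag{5.8}$$

This is negligible, even after multiplication by any power of $v$.

Let $\tilde N_k$ count the reversal points of $\tilde Y$ of type $k$ in $Q$, and let $\tilde N$ count the typical ones of all types. At a typical point, $\|D\Xi^{-1}\|\le Cv^2$. By the inverse function theorem, typical points are separated by at least $\{Cv^2(1+\|\zeta\|_{C^3(Q_3)})\}^{-1}$. Hence

$$\tilde N\le\{Cv^2(1+\|\zeta\|_{C^3(Q_3)})\}^d .$$

If $\tilde N\ge2$ and $\|\zeta\|_{C^4(Q_3)}\le v\omega$, then $\mathcal S$ occurs, by Lemma 5.3(a). Using (5.8), and the Cauchy–Schwarz inequality where the $C^4$ bound fails, we find that $\mathbb E[\tilde N;\tilde N\ge2]$ is negligible. Together with Step 1, this shows that $\mathbb E\tilde N_k-\mathbb P(\tilde N_k\ge1)$ is negligible.

*Step 4: transfer to $Y$.* Outside an event of negligible probability, (5.4) holds, $\mathcal D$ and $\mathcal S$ fail, and every reversal point of $\tilde Y$ in $Q_2$ is typical and farther than $\delta$ from $\partial Q$. By Lemma 5.3(a), there is then at most one such point.

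The reversal points of $Y$ are the zeros of

$$\Xi'=\Big(Y,\ \nabla'Y-\frac{\partial_1Y}{\partial_1G}\,\nabla'G\Big)$$

at which $\partial_1Y\le0$. By (5.4), $\|\Xi'-\Xi\|_{C^1(Q_2)}\le C\eta$.

Let $x\in Q_1$ be a reversal point of either field. Then $|\Xi(x)|\le C\eta$ and $\beta(x)\ge-C\eta$. Since $\mathcal D$ fails, $\beta(x)$ and $s_{\min}(H(x))$ both exceed $\delta$. It follows that $\|D\Xi(x)^{-1}\|\le\delta^{-3}$.

On $B(x,\delta^4)$, both $D\Xi$ and $D\Xi'$ are within $Cv^2\delta^4=o(\delta^3)$ of $D\Xi(x)$. By the contraction principle, each of $\Xi$ and $\Xi'$ has exactly one zero in this ball. Both zeros lie within $\delta^6$ of $x$, and both are reversal points.

The derivatives of the two fields at these two points, up to order three, differ by $O(v^2\delta^6)$. So the reversal point of $Y$ satisfies (R1)–(R3) with $\theta=2$, and the two points have the same type. Condition (R4) follows from (5.1) and (5.4). Consequently $E_Q$ fails, and $I_{Q,k}=\tilde N_k$.

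We conclude that $\mathbb P(E_Q)$ is negligible, and so is

$$\Big|\mathbb EI_{Q,k}-u_Q\Psi(u_Q)\int_Qq_k(T_Q(x))\,dx\Big|.$$

In particular, $\mathbb EI_{Q,k}\le C\phi(u_Q)\to0$.

*Step 5: summation.* On $Q_2$, both $T_Q-G$ and $u_Q-u$ are $O(vh)$. For $|g|\le2v^2$, the flow of Section 3.1 maps $\{G=0\}$ onto $\{G=g\}$. It changes $u$ by $O(v^2h)$ and surface measure by a factor $1+O(vh)$. Since $(\log\Psi)'(u)=O(v)$, we get, uniformly in such $g$,

$$\int_{\{G=g\}}\Psi(u)\,d\mathcal H^{d-1}=(1+o(1))\mu_n .$$

By the coarea formula,

$$\sum_Qu_Q\Psi(u_Q)\int_Qq_k(T_Q)\,dx=(1+o(1))\,\mu_n\int q_k(g)\,dg=(\kappa_k+o(1))\mu_n .$$

The same calculation shows that the first terms in (5.6) sum to $o(\mu_n)$. Since $\phi(u)\asymp u^3\Psi(u)$, it also gives $\sum_Q\phi(u_Q)\le Cv^4\mu_n$. So the second terms sum to $O(v^{-2}\mu_n)$. ∎

### 5.5 Proof of Theorem 2.1

By (A5) and uniform continuity of $f$, we have $\|\hat f-f\|_\infty<\delta_0$ with probability tending to one. So Lemma 3.2 applies. We may pass to subsequences throughout.

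**Part (a).** First suppose that $v^2\ge C_0\log(1/h)$, with $C_0$ large. Then $\mu_n\to0$. Apply Lemma 5.1, with $s$ a small multiple of $v$, to $O(h^{-d})$ unit balls covering $h^{-1}W$. With probability tending to one, $\langle\nabla Y,\nu\rangle>0$ on $h^{-1}W$. There is then no reversal point, and Lemma 3.2(a) applies.

Now suppose that $v^2\le C_0\log(1/h)$. Boundedness of $\mu_n$ forces $v^2\asymp\log(1/h)$, so (5.3) holds. Lemma 5.1 with $s=v\omega$, a union bound and (5.1) show that $|Y-G|<v^2$ on $h^{-1}W$ with probability tending to one. In that case all reversal points lie in $U$.

The events $E_Q$ and the variables $I_{Q,k}$ depend only on the observations in $\{|f-c|\le Cvh\}$. This set has probability $O(vh)=o(1)$. So their joint law may be computed under the Poisson scheme.

By Proposition 5.1, with probability tending to one no $E_Q$ occurs. Then all reversal points are regular and more than four units apart. By Lemma 5.3 they are nondegenerate and are the centers of disjoint defects. Parts (b) and (c) of Lemma 3.2 give

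$$\Delta_k=\sum_{Q\in\mathcal Q}I_{Q,k},\qquad k=0,\dots,d-1 .$$

If all these sums vanish, the two sets are isotopic by Lemma 3.2(a). Otherwise their Betti numbers differ, and they are not isotopic.

It remains to apply (A2). The variable $I_{Q,k}$ depends only on the rescaled Poisson points within distance two of $Q$. As the neighborhood of $(Q,k)$, take all $(Q',k')$ with $\operatorname{dist}(Q,Q')\le4$. Such cubes $Q'$ lie in $Q_1$. So if two distinct neighboring indicators both equal one, then $E_Q$ occurs. By Proposition 5.1,

$$\mathsf b_1\le C\max_{Q,k}\mathbb EI_{Q,k}\sum_{Q,k}\mathbb EI_{Q,k}\to0,\qquad \mathsf b_2\le C\sum_Q\mathbb P(E_Q)\to0 .$$

The $d$ sums are therefore asymptotically independent and Poisson, with means $\kappa_k\mu$.

**Part (b).** Here (5.3) holds. Under the Poisson scheme, $\sum_QI_{Q,k}$ has mean $(\kappa_k+o(1))\mu_n$. Its variance is $O(\mu_n)$, because the dependence has finite range. So its ratio to $\mu_n$ tends to $\kappa_k$ in probability, under either scheme.

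By Lemma 5.3, distinct regular points are more than $3r$ apart and hence are the centers of disjoint defects. Apply Lemma 3.2(c).

**Part (c).** Let

$$P_k(t)=-t_1+t_1|t|^2+\tfrac12\sum_{j=2}^d\varepsilon_jt_j^2,$$

where $k$ of the $\varepsilon_j$ equal $1$ and the others equal $-1$. On the cylinder $B$ with $r=4$, this polynomial satisfies (D1), and the origin is a nondegenerate reversal point of type $k$.

At any reversal point $t$, identity (5.5) gives $t_1\{\partial_1P_k(t)-1-|t|^2\}=0$. This forces $t_1=0$, and then $\nabla'P_k(t)=0$ forces $t'=0$. Thus $B$ is a $k$-defect of every function in some open $C^2$-neighborhood $\mathcal O$ of $P_k$.

Choose at least $h^{1-d}/C$ points of $\{G=0\}$ at mutual distances at least $20$. At each of them, use coordinates with first axis $\nu$. Take any sequence of these points along which $u\to u_0\in[0,\infty)$. Then $Y$ converges in law in $C^2(B)$ to $u_0t_1+\zeta$. This follows from (5.1), the Lindeberg theorem, and the tightness given by Lemma 5.1.

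The law of $\zeta$ has full support in $C^2(B)$. To see this, note that a continuous linear functional annihilating the support is a compactly supported distribution $\Lambda$ with $\Lambda*K=0$. The Fourier transform of $K$ is nonzero almost everywhere, so $\Lambda=0$.

By the portmanteau theorem and compactness, $\mathbb P(Y|_B\in\mathcal O)$ is bounded below, uniformly over the chosen points and large $n$. Under the Poisson scheme these events are independent. They depend on a region of probability $O(h)$. The law of large numbers, (A3) and Lemma 3.2(c) give the claim.

**The equivalence.** Every subsequence has a further subsequence to which (a), (b) or (c) applies. In case (c) we have $\mu_n\to\infty$. Since every $\kappa_k$ is positive, the final assertion follows. ∎

### 5.6 Proof of Corollary 2.1

If $\gamma>\gamma_c$, then $u_*^2\ge2(d-1+\epsilon)\ell_n$ eventually, for some $\epsilon>0$. Hence $\mu_n\to0$.

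If $\gamma<\gamma_c$, then $v^2|\nabla f|^2\le2(d-1-\epsilon)\ell_n$ eventually on a fixed open subset of $\mathcal M$. Hence $\mu_n\to\infty$. This proves (a).

Part (b) follows from $\Psi(u)\sim\phi(u)/u^3$. For (c), Laplace's method gives

$$\mu_n\sim h^{1-d}\,\frac{\phi(u_*)}{u_*^3}\,\Big(\frac{2\pi}{u_*^2}\Big)^{(d-1)/2}\sum_{i=1}^m(\det S_i)^{-1/2}.$$

Substituting the expression for $u_*^2$ yields the stated limit. ∎

### 5.7 Proof of Theorem 2.2

Here (H) holds, $v^2\asymp\log(1/h)$ and $\log(1/h)\sim(\log n)/(d+2)$. By compactness, $\delta_0$ and all the preceding estimates can be taken uniform over $c\in[c_1,c_2]$.

(a) Shrink $\delta_0$ so that $\gamma$ still exceeds the analogue of $\gamma^*$ for the band $W'=\{c_1-\delta_0\le f\le c_2+\delta_0\}$. At $x\in W'$, consider the derivative of $\hat f$ in the direction of $\nabla f(x)$. It has

- mean $|\nabla f(x)|+o(1)$;
- variance $(1+o(1))f(x)\|\partial_1K\|_2^2/(nh^{d+2})$;
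- summands bounded by $C/(nh^{d+1})$.

By Bernstein's inequality, for some $\epsilon>0$ it is below $\epsilon$ with probability at most $h^{d+\epsilon}$.

Take a union bound over a net of $W'$ with mesh $h/v$, which has $O(v^dh^{-d})$ points. By Lemma 5.1 and (5.1), with probability tending to one $\nabla\hat f$ varies by only $O(\omega/v)$ between net points. Hence $\langle\nabla\hat f,\nabla f\rangle>0$ on $W'$. Lemma 3.2(a) then applies at every level in $[c_1,c_2]$.

(b) Let $x_0$ attain the maximum in the definition of $\gamma^*$. Choose $\lfloor1/(v^2h)\rfloor$ levels in $[c_1,c_2]$ next to $f(x_0)$, with spacing $C_1vh$. For large $C_1$, the indicators $I_{Q,k}$ belonging to different levels depend on disjoint regions. These regions have total probability $O(1/v)$, so we may use the Poisson scheme.

Since $\gamma<\gamma^*$, there is $\epsilon>0$ such that, at each of these levels, $\Psi(v|\nabla f|)\ge h^{d-\epsilon}$ on a fixed neighborhood of $x_0$. Hence $\mu_n\ge h^{1-\epsilon}/C$ at each level.

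By Proposition 5.1, the sum of all the indicators of type $k$ has mean at least $h^{-\epsilon}/(Cv^2)$, which tends to infinity. Its variance is at most a constant times its mean. So the sum is positive with probability tending to one. Lemmas 5.3(b) and 3.2(c) complete the proof. ∎

## 6 Appendix

We state the probabilistic results used above.

**(A1)** (Zaitsev 1987, Theorem 1.1; for the coupling form see Einmahl and Mason 1997.) Let $S$ be a sum of independent centered vectors in $\mathbb R^m$, each of norm at most $\tau$. For every $a>0$ there is a centered Gaussian vector $S'$, with the covariance of $S$, such that

$$\mathbb P(|S-S'|>a)\le C_1m^{5/2}\exp\{-a/(C_2m^{5/2}\tau)\},$$

where $C_1$ and $C_2$ are absolute constants. The bound extends to centered compound Poisson vectors with bounded jumps. Indeed, these are total variation limits of such sums, with converging covariances.

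**(A2)** (Arratia et al. 1989, Theorem 2.) Let $(I_\alpha)$ be finitely many indicators. Suppose that each $I_\alpha$ is independent of the family $(I_{\alpha'})_{\alpha'\notin\mathcal N_\alpha}$, where $\alpha\in\mathcal N_\alpha$. Put

$$\mathsf b_1=\sum_\alpha\sum_{\alpha'\in\mathcal N_\alpha}\mathbb EI_\alpha\,\mathbb EI_{\alpha'},\qquad \mathsf b_2=\sum_\alpha\sum_{\alpha'\in\mathcal N_\alpha\setminus\{\alpha\}}\mathbb EI_\alpha I_{\alpha'}.$$

Then $(I_\alpha)$ is within total variation distance $4(\mathsf b_1+\mathsf b_2)$ of a family of independent Poisson variables with the same means.

**(A3)** (Barbour and Hall 1984.) The total variation distance between $\mathrm{Bin}(n,p)$ and $\mathrm{Poisson}(np)$ is at most $p$. The same bound therefore holds for the restrictions of the two sampling schemes to a set of probability $p$.

**(A4)** (Azaïs and Wschebor 2009, Chapter 6.) Let $\Xi:\mathbb R^d\to\mathbb R^d$ be a Gaussian field with $C^2$ paths such that $\Xi(x)$ has a density $p_x$ for every $x$. Let $J$ be a continuous vector field that is jointly Gaussian with $\Xi$. For a Borel set $\mathcal A$, the zeros of $\Xi$ with $J\in\mathcal A$ have intensity

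$$p_x(0)\,\mathbb E\big[\,|\det D\Xi(x)|\,;\ J(x)\in\mathcal A\ \big|\ \Xi(x)=0\big].$$

**(A5)** (Einmahl and Mason 2005, Theorem 1.) If $f$ is bounded and (K) and (H) hold, then $\|\hat f-\mathbb E\hat f\|_\infty=O\big(\sqrt{\log n/(nh^d)}\big)$ almost surely.
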